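# Exact Detection Limits for Nonparametric Testing with Few Projections

Claude

*Autonomous unpublished manuscript*

**Abstract**

Projecting a long response vector onto a few directions makes a nonparametric test cheaper, at some cost in power. We determine this cost for Gaussian regression over a ball in a reproducing kernel Hilbert space. For every kernel, design and number of projections, we find the minimax separation radius over all projection schemes and all tests. The formula is correct up to constants in finite samples. It is asymptotically exact, constant included, whenever the radius is of larger than parametric order. Below the critical dimension, random projections can be polynomially better than fixed ones, while sequential projections bring no further gain. We also find the order of the smallest dimension that permits adaptation to unknown smoothness. The main technical tool is an exact comparison theorem for sequential linear measurements of a Gaussian vector.

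**Key Words:** Computational limit, minimax testing, random projection, sequential measurement, sharp constant.

## 1 Introduction

Many statistical procedures now run on a compressed copy of the data. Examples are sketched kernel ridge regression [4], projection tests in high dimensions [5, 6] and fast approximations of kernel tests [7, 8]. For each of them, one would like to know how much accuracy a given amount of compression must cost.

Liu, Shang and Cheng [1] posed this question for the model

$$y_i=f(x_i)+\epsilon_i,\qquad i=1,\dots,n, \tag{1.1}$$

where $f$ lies in a reproducing kernel Hilbert space $\mathcal H$ and the null hypothesis is $H_0:f=0$. Their statistic uses $s$ linear functionals of the responses. For kernel eigenvalues of order $j^{-2m}$, with $m>3/2$ and uniformly bounded eigenfunctions, they showed that it attains the minimax rate once $s\gtrsim n^{2/(4m+1)}$. They also exhibited a projection matrix for which it fails when $s$ is of smaller order. See [2, 3] for later versions of that work.

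This paper finds the best performance attainable at *every* $s$, by *any* test. Let $\rho_{\rm fix}$, $\rho_{\rm rand}$ and $\rho_{\rm seq}$ be the minimax separation radii over the ball of radius $R$ when the $s$ directions are, respectively, fixed, random, or chosen one after another in the light of earlier answers. Let $\hat\mu_j$ be the empirical kernel eigenvalues. Our main result, Theorem 4.5, is

$$\rho_{\rm seq}^2\sim\rho_{\rm rand}^2\sim\min_{\lambda\ge0}\ \min_{\substack{p\in[0,1]^n\\ \sum_jp_j\le s}}\Big\{R^2\lambda+\frac{\kappa_s}{n}\Big(\sum_j\frac{(1-\lambda/\hat\mu_j)_+^2}{p_j}\Big)^{1/2}\Big\}, \tag{1.2}$$

together with a companion formula for $\rho_{\rm fix}$. The constant $\kappa_s$ is explicit and depends only on $s$ and the two error probabilities. The only condition is that $n$ times the right-hand side diverges. Without it, (1.2) still holds up to constants.

For eigenvalues of order $j^{-2m}$, any $m>1/2$, and $s\lesssim n^{2/(4m+1)}$, this gives

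$$\rho_{\rm fix}^2\asymp s^{-2m},\qquad \rho_{\rm rand}^2\asymp(n\sqrt s)^{-2m/(2m+1)}.$$

So the critical order found in [1] is necessary for all tests, even sequential ones, and we obtain its leading constant. Below it, a single random projection already detects signals at the estimation rate. When $m$ is unknown, random projections attain the adaptive rate with a factor $\log\log n$ fewer directions than [1] prescribes, and this number is optimal.

Several ingredients have precedents.

- Without compression, the order of the radius is given by Baraud [9] and its constant by Ermakov [10]; see also [11]. Our weights and Gaussian priors extend theirs.
- The order of $\rho_{\rm fix}$ follows from these results and a dimension count. It is the type of sharpness discussed in [1–3], and we claim no novelty for it.
- The rate $k/(n\sqrt{k\wedge s})$ in dimension $k$, and the use of a shared random rotation to attain it, appear in distributed testing with $s$ bits per machine [12, 13]. Those bounds hold up to constants and concern a different constraint, under which a single machine needs only one bit.
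- The inner minimum in (1.2) involves the $s$-support norm of [14], in the variational form of [15].

To our knowledge, the exact formulas under projection, the comparison theorem of Section 3 and the adaptive threshold are new.

As in [1], the noise is Gaussian and separation is measured in the empirical norm. The number $s$ counts retained linear functionals, not arithmetic operations. Our optimal projections use the eigenvectors of the kernel matrix, as does Example 4.3 of [1]. We do not claim that a sketch with i.i.d. entries attains (1.2).

Section 2 defines the three classes of tests, and Section 3 states the comparison theorem. Section 4 gives the optimal projections, the main theorem and two examples. Section 5 treats unknown smoothness. Proofs are collected in Section 6.

**Notation:** We write $a\sim b$ if $a/b\to1$, $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The entries of a vector $v$ in decreasing order are $v_{(1)}\ge v_{(2)}\ge\cdots$. Put $\|f\|_n^2=n^{-1}\sum_if(x_i)^2$. The $\gamma$-quantiles of $N(0,1)$ and $\chi_s^2$ are $z_\gamma$ and $q_{s,\gamma}$. We use $0/0=0$ and $c/0=\infty$ for $c>0$.

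## 2 Testing via Projection

Let the $\epsilon_i$ in (1.1) be independent $N(0,1)$, and put $\mathcal B=\{f\in\mathcal H:\|f\|_{\mathcal H}\le R\}$. All tests are conditional on the design, which is arbitrary until Section 4.3. Write

$$\boldsymbol K=[n^{-1}K(x_i,x_j)]=U\,{\rm diag}(\hat\mu_1,\dots,\hat\mu_n)\,U^\top,\qquad \hat\mu_1\ge\dots\ge\hat\mu_n\ge\hat\mu_{n+1}:=0 .$$

Given an $s\times n$ matrix $S$, the statistic of [1] is

$$T_{n,\lambda}=n^{-1}\boldsymbol y^\top\Delta^2\boldsymbol y,\qquad \Delta=\boldsymbol KS^\top(S\boldsymbol K^2S^\top+\lambda S\boldsymbol KS^\top)^{-1}S\boldsymbol K .$$

It depends on $\boldsymbol y$ only through the $s$ numbers $S\boldsymbol K\boldsymbol y$. We allow every procedure with this property.

**Definition 2.1.** Let $1\le s\le n$. A *sequential* test draws a seed independent of $\boldsymbol y$ and observes $Z_t=b_t^\top\boldsymbol y$ for $t=1,\dots,s$. Each $b_t$ is a measurable function of the design, the seed and $Z_1,\dots,Z_{t-1}$, and the decision is a function of the design, the seed and $Z_1,\dots,Z_s$. The test is *random* if the $b_t$ do not depend on earlier answers. It is *fixed* if they depend on the design alone.

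Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. For each class, the minimax radius is the infimum of those $\rho$ for which some level-$\alpha$ test in the class has power at least $1-\beta$ at every $f\in\mathcal B$ with $\|f\|_n\ge\rho$. Probabilities include the seed. Clearly $\rho_{\rm seq}\le\rho_{\rm rand}\le\rho_{\rm fix}$.

The power guarantee in [1] takes the worst $f$ after conditioning on $S$, so it is governed by $\rho_{\rm fix}$. The radius $\rho_{\rm rand}$ applies when the regression function does not depend on the analyst's random numbers.

Put $Y=U^\top\boldsymbol y$ and $a_j=nR^2\hat\mu_j$. By the representer theorem, the model is equivalent to

$$Y=\theta+\xi,\qquad\xi\sim N(0,I_n),\qquad\theta\in\mathcal E:=\Big\{\theta:\sum_j\theta_j^2/a_j\le1\Big\},\qquad\|\theta\|^2=n\|f\|_n^2 . \tag{2.1}$$

Finally, define

$$t_s=\frac{q_{s,1-\alpha}}{q_{s,\beta}}-1,\qquad\kappa_s=\sqrt s\,t_s,\qquad z=z_{1-\alpha}+z_{1-\beta}.$$

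Thus $t_s$ is the increase in variance at which the level-$\alpha$ chi-square test on $s$ coordinates has power $1-\beta$. The central limit theorem gives $\kappa_s\to\sqrt2\,z>0$ as $s\to\infty$. In particular, $\kappa_s$ is bounded away from zero and infinity.

## 3 Comparison of Sequential Projections

A Gaussian prior on $\theta$ turns (2.1) into a test between two covariance matrices. For nonsequential projections, extreme eigenvectors are known to maximize various divergences in this problem [16, 17]. A sequential procedure can do more, because its early answers shift the conditional mean of the directions not yet observed. We show that this never raises the power.

For $v\in[0,\infty)^n$, let $\pi_s(v)$ be the power of the most powerful level-$\alpha$ test of $N(0,I_s)$ against $N(0,I_s+{\rm diag}(v_{(1)},\dots,v_{(s)}))$.

**Theorem 3.1.** *Let $V$ be positive semidefinite with eigenvalues $v_1,\dots,v_n$. A sequential test with $s$ projections that has level $\alpha$ under $N(0,I_n)$ has power at most $\pi_s(v)$ under $N(0,I_n+V)$.*

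The bound is attained by the $s$ leading eigenvectors. It holds for every $\alpha$, so they dominate every sequential scheme in Blackwell's sense.

The idea is to examine what a scheme leaves unobserved. By eigenvalue interlacing, this remainder is at least as informative as the $n-s$ trailing eigenvectors. That alone does not suffice, since a common factor cannot in general be cancelled in Blackwell's order [18]. The next lemma turns the comparison into an identity between characteristic functions, where cancellation is valid.

**Lemma 3.2.** *Let $\ell_{u,\sigma}$ be the log-likelihood ratio of the normal law with mean $u$ and variance $\sigma$ against $N(0,1)$. Let $G_{u,\sigma}$ be its characteristic function under $N(0,1)$. If $\sigma'\ge\sigma\ge1$, then $G_{0,\sigma}$ has no real zero, and $G_{u,\sigma'}/G_{0,\sigma}$ is the characteristic function of a variable $\zeta$ with ${\rm E}\,e^\zeta=1$.*

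## 4 Main Results

### 4.1 Choice of Projection Matrix

For $\lambda\ge0$, let $w_j=w_j(\lambda)=(1-\lambda/\hat\mu_j)_+$, with $w_j=0$ if $\hat\mu_j=0$. Put

$$\mathcal P_s=\Big\{p\in[0,1]^n:\sum_jp_j\le s\Big\},\qquad D(\lambda,p)=\Big(\sum_jw_j^2/p_j\Big)^{1/2}.$$

One may read $p_j$ as the fraction of the $j$th eigendirection that the projection retains. Each statistic below is compared with its exact null quantile, so the level is guaranteed for every $n$.

**Example 4.1.** For $1\le l\le k\le n$, let $\Pi$ project onto a uniformly distributed $l$-dimensional subspace of the first $k$ coordinates. The statistic is $\|\Pi Y\|^2$. It uses $l$ projections, which are fixed if $l=k$.

**Example 4.2.** Let $\Gamma$ be an $s\times n$ matrix of independent standard normal entries. The statistic is $\|\Gamma\,{\rm diag}(w)^{1/2}Y\|^2$.

**Example 4.3.** Fix $p\in\mathcal P_s$ and an integer $M\ge4$, and put $\varepsilon=1/M$. For $\ell=1,\dots,M$, let $B_\ell=\{j:\ell\varepsilon\le w_j<(\ell+1)\varepsilon\}$, discarding empty blocks. Set

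$$n_\ell=|B_\ell|,\qquad s_\ell=\min\Big\{n_\ell,\Big\lceil(1-\varepsilon)\sum_{j\in B_\ell}p_j+\sqrt s\Big\rceil\Big\},\qquad c_\ell=\ell\varepsilon\,\frac{n_\ell}{s_\ell}.$$

Let $\Pi_\ell$ project onto independent uniform $s_\ell$-dimensional subspaces of the coordinates in $B_\ell$. The statistic is $Q=\sum_\ell c_\ell(\|\Pi_\ell Y\|^2-s_\ell)$. It uses at most $(1-\varepsilon)s+M(\sqrt s+1)$ projections, which is at most $s$ for large $s$.

Example 4.1 attains the optimal order. Examples 4.2 and 4.3 attain the optimal constant, for bounded and diverging $s$ respectively.

**Lemma 4.4.** *Let $\alpha'\in(0,1)$ and $L=\log(e/\alpha')$. At level $\alpha'$, the test of Example 4.1 has power at least $1-\beta$ at every $\theta\in\mathcal E$ with*

$$\|\theta\|^2\ge a_{k+1}+C_\beta\,\frac kl\big(\sqrt{lL}+L\big).$$

The statistic of [1] can be used in place of $\|\Pi Y\|^2$. Suppose $\hat\mu_k>0$, and let the columns of $O$ be an orthonormal basis of the range of $U\Pi$. Take $S=O^\top\boldsymbol K^+$ and $\lambda\le\hat\mu_k$. Then $\Delta=O(I+\lambda O^\top\boldsymbol K^+O)^{-1}O^\top$, whose nonzero eigenvalues lie in $[1/2,1]$. For fixed $\alpha'$, the Chebyshev argument of Section 6.2 therefore applies to $T_{n,\lambda}$ as well.

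### 4.2 Power Analysis and Sharpness

Define

$$d_{\rm rand}^2=\min_{\lambda\ge0,\ p\in\mathcal P_s}\Big\{R^2\lambda+\frac{\kappa_s}nD(\lambda,p)\Big\},\qquad d_{\rm fix}^2=\min_{\lambda\ge\hat\mu_{s+1}}\Big\{R^2\lambda+\frac{\kappa_s}n\|w(\lambda)\|\Big\}.$$

The second expression is the first with $p$ held at $p^0=(1\{j\le s\})_j$.

**Theorem 4.5.** *(a) For all $n$, $s$, $\boldsymbol K$ and $R$, with constants depending only on $\alpha$ and $\beta$,*

$$\rho_{\rm seq}^2\asymp\rho_{\rm rand}^2\asymp d_{\rm rand}^2\asymp\max_{1\le k\le n}\min\Big\{R^2\hat\mu_k,\frac k{n\sqrt{k\wedge s}}\Big\},$$

$$\rho_{\rm fix}^2\asymp d_{\rm fix}^2\asymp R^2\hat\mu_{s+1}+\max_{1\le k\le n}\min\Big\{R^2\hat\mu_k,\frac{\sqrt k}n\Big\}.$$

*(b) Let $n$, $s$, $\boldsymbol K$ and $R$ vary in any manner. If $nd_{\rm rand}^2\to\infty$, then $\rho_{\rm seq}\sim\rho_{\rm rand}\sim d_{\rm rand}$. If $nd_{\rm fix}^2\to\infty$, then $\rho_{\rm fix}\sim d_{\rm fix}$.*

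Part (b) allows $s$ to stay bounded. By (a), its hypothesis says only that the radius is of larger order than $n^{-1/2}$. In the remaining parametric case we obtain the order but not the constant.

The least favorable priors come from the following dual description.

**Lemma 4.6.** *With maxima taken over $v\in[0,\infty)^n$ such that $\sum_jv_j/a_j\le1$,*

$$nd_{\rm rand}^2=\max\Big\{\sum_jv_j:\sum_{j\le s}v_{(j)}^2\le\kappa_s^2\Big\},\qquad nd_{\rm fix}^2=\max\Big\{\sum_jv_j:\sum_{j\le s}v_j^2\le\kappa_s^2\Big\}.$$

In effect, an optimal fixed projection sees the *first* $s$ coordinates of the signal, while an optimal random one does as well as if it saw the *largest* $s$.

### 4.3 Examples

Now let the $x_i$ be i.i.d. from $P_X$. Statements in this section hold on events for the design whose probability tends to one, and $R$ is fixed.

**Assumption A1.** *$\bar K:=\sup_xK(x,x)<\infty$, and $K(x,x')=\sum_j\mu_j\phi_j(x)\phi_j(x')$ pointwise, with $\mu_1\ge\mu_2\ge\cdots$ and $(\phi_j)$ orthonormal in $L^2(P_X)$.*

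The eigenfunctions need not be uniformly bounded.

**Lemma 4.7.** *Suppose that A1 holds and $\mu_j\lesssim j^{-2m}$ for some $m>1/2$. For large $n$, with probability at least $1-2/n$,*

$$|\hat\mu_j-\mu_j|\le(\log n)^{-1/2}\mu_j+(\log n)^3/n\qquad\text{for all }j\le n .$$

**Example 1: polynomial decay kernels (PDK)**

Suppose that $\mu_j\sim c_0j^{-2m}$. Put $A=c_0R^2$ and

$$s^*=\{(2m+1)(4m+1)\}^{\frac1{4m+1}}\Big(\frac{nA}z\Big)^{\frac2{4m+1}},\qquad d_*^2=(4m+1)A\,(s^*)^{-2m},\qquad\omega_m=\frac{2m}{2m+1}\Big(\frac m{4m+1}\Big)^{\frac1{4m+1}}.$$

For $\tau,u\in[0,1]$, let $W(u)=1-u^{2m}$ and $g=\max(W,\tau)$. Define

$$P_\tau=\int_0^1\frac Wg,\qquad J_\tau=\int_0^1Wg,\qquad H_\tau=\int_0^1(1-W)g,\qquad h_\tau=\Big\{\frac{J_\tau}{2(2m+1)(4m+1)H_\tau^2}\Big\}^{\frac1{4m+1}}.$$

The function $\tau\mapsto h_\tau P_\tau$ is continuous. It equals $1$ at $\tau=0$ and $\omega_m$ at $\tau=1$.

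**Corollary 4.8.** *Suppose that A1 holds and $\mu_j\asymp j^{-2m}$ with $m>1/2$. Then the PDK row of Table 1 holds for all $s$. If moreover $\mu_j\sim c_0j^{-2m}$ and $s/s^*\to\omega\in[0,\infty]$, then $\rho_{\rm seq}\sim\rho_{\rm rand}$, and the following hold.*

*(a) If $\omega\ge1$, then $\rho_{\rm rand}\sim\rho_{\rm fix}\sim d_*$.*

*(b) If $\omega_m<\omega<1$ and $\tau$ solves $h_\tau P_\tau=\omega$, then*

$$\frac{\rho_{\rm rand}^2}{d_*^2}\to\frac{h_\tau^{-2m}+4m\sqrt{h_\tau J_\tau/J_0}}{4m+1}>1 .$$

*(c) If $\omega\le\omega_m$, then $\rho_{\rm rand}^2\sim\{(2m+1)A\}^{\frac1{2m+1}}(t_s/n)^{\frac{2m}{2m+1}}$.*

*(d) If $0<\omega<1$, then $\rho_{\rm fix}^2/d_*^2\to(\omega^{-2m}+4m\sqrt\omega)/(4m+1)$. If $\omega=0$, then $\rho_{\rm fix}^2\sim R^2\mu_{s+1}$.*

Thus, in all three classes, compression is asymptotically lossless exactly when $\omega\ge1$. Below that point the classes separate quickly. For $m=2$ and $s=s^*/10$, the squared radius grows by a factor of about $2.3$ with random projections and about $1100$ with fixed ones.

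**Example 2: exponential decay kernels (EDK)**

**Corollary 4.9.** *Suppose that A1 holds and $\log\mu_j\sim-\gamma j^\nu$ with $\gamma,\nu>0$. Put $s^*=(\gamma^{-1}\log n)^{1/\nu}$. For all $s$,*

$$\rho_{\rm seq}^2\sim\rho_{\rm rand}^2\sim\frac{\kappa_s\,s^*}{n\sqrt{s\wedge s^*}} .$$

*For fixed $\varepsilon>0$, we have $\rho_{\rm fix}\sim\rho_{\rm rand}$ if $s\ge(1+\varepsilon)s^*$, and $\rho_{\rm fix}^2\sim R^2\mu_{s+1}$ if $s\le(1-\varepsilon)s^*$.*

| | $\rho_{\rm fix}^2$ | $\rho_{\rm rand}^2$ and $\rho_{\rm seq}^2$ | $s^*$ |
|---|---|---|---|
| PDK | $s^{-2m}\vee n^{-\frac{4m}{4m+1}}$ | $(n\sqrt s)^{-\frac{2m}{2m+1}}\vee n^{-\frac{4m}{4m+1}}$ | $n^{\frac2{4m+1}}$ |
| EDK | $\mu_{s+1}$ for $s\le(1-\varepsilon)s^*$ | $s^*/(n\sqrt{s\wedge s^*})$ | $(\log n)^{1/\nu}$ |

Table 1: Orders of the squared minimax radii and of the critical dimension.

## 5 Adaptive Testing

Let $K_m$, for $m\in[m_1,m_2]\subset(1/2,\infty)$, be kernels whose unit balls $\mathcal B_m$ decrease with $m$. Suppose that A1 and $\mu_{m,j}\asymp j^{-2m}$ hold uniformly in $m$. The periodic Sobolev kernels under a uniform design are an example. Put

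$$\ell_n=\log\log n,\qquad\delta(n,m)^2=\big(\sqrt{\ell_n}/n\big)^{\frac{4m}{4m+1}},\qquad s_{\rm ad}=n^{\frac2{4m_1+1}}\,\ell_n^{-\frac{4m_1+2}{4m_1+1}} .$$

Here $\delta(n,m)$ is Spokoiny's adaptive rate [19].

**Theorem 5.1.** *The following hold with probability tending to one over the design.*

*(a) There is a random level-$\alpha$ test with $O(s_{\rm ad})$ projections in total whose power is at least $1-\beta$ on $\{f\in\mathcal B_m:\|f\|_n\ge C\delta(n,m)\}$, simultaneously for all $m\in[m_1,m_2]$.*

*(b) If $s=o(s_{\rm ad})$, then $\rho_{\rm seq}/\delta(n,m_1)\to\infty$ over $\mathcal B_{m_1}$.*

For comparison, condition (5.1) of [1], stated there for integer $m$ and the conditional criterion, asks for order $s_{\rm ad}\log\log n$ projections at the lowest smoothness alone.

## 6 Proof of main results

We work in model (2.1). We use the Chernoff bound ${\rm P}(\chi_l^2\le cl)\le\sqrt{ec}$ for $0<c\le1$ and $l\ge1$.

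### 6.1 Proof of Lemma 3.2 and Theorem 3.1

*Proof of Lemma 3.2.* The case $\sigma=1$ is trivial, since $G_{0,1}=1$. Otherwise put $\eta=1-1/\sigma$, $\eta'=1-1/\sigma'$ and $c=u/(\sigma'-1)$. Up to an additive constant, $\ell_{u,\sigma'}(x)=\eta'(x+c)^2/2$. Hence, up to a factor $e^{itb}$ with $b$ real,

$$G_{u,\sigma'}(t)=(1-i\eta't)^{-1/2}\exp\Big\{\frac{c^2}2\Big(\frac1{1-i\eta't}-1\Big)\Big\}.$$

The same formula shows that $G_{0,\sigma}$ does not vanish. We have $-\log(1-i\eta t)=\int_0^\infty(e^{itx}-1)e^{-x/\eta}x^{-1}dx$. So, again up to such a factor,

$$\frac{G_{u,\sigma'}(t)}{G_{0,\sigma}(t)}=\exp\int_0^\infty(e^{itx}-1)\Big\{\frac{e^{-x/\eta'}-e^{-x/\eta}}{2x}+\frac{c^2}{2\eta'}e^{-x/\eta'}\Big\}dx .$$

The function in braces is integrable, and it is nonnegative because $\eta'\ge\eta$. The ratio is therefore the characteristic function of a shifted compound Poisson variable $\zeta$. Thus $\ell_{u,\sigma'}$ has the law of an independent sum $\ell_{0,\sigma}+\zeta$. Both likelihood ratios have mean one, so ${\rm E}\,e^\zeta=1$. □

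*Proof of Theorem 3.1.* Let $\sigma_j=1+v_{(j)}$, and fix the seed. By Gram–Schmidt we may take the $b_t$ orthonormal. A redundant direction is replaced by a new one, which only adds information.

By induction on $t$, under the null the component of $Y$ orthogonal to $b_1,\dots,b_t$ is standard Gaussian in that subspace, given $Z_1,\dots,Z_t$. Thus, given $Z=(Z_1,\dots,Z_s)$,

$$Y=O_1Z+O_2\xi',\qquad\xi'\sim N(0,I_{n-s}),$$

where $(O_1,O_2)$ is an orthogonal matrix depending measurably on $Z$.

Let $L$ be the likelihood ratio of $Y$, and let $L_Z={\rm E}_0(L\mid Z)$ be that of $Z$. Given $Z$, the function $L/L_Z$ of $\xi'$ is the likelihood ratio of a Gaussian law with precision matrix $O_2^\top(I+V)^{-1}O_2$. By Poincaré's separation theorem, the decreasing eigenvalues of the covariance of this law satisfy $\sigma_j'\ge\sigma_{s+j}$. Diagonalizing it and applying Lemma 3.2 in each coordinate gives

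$${\rm E}_0\big(e^{it\log L}\mid Z\big)=e^{it\log L_Z}\,\varphi_Z(t)\prod_{j>s}G_{0,\sigma_j}(t).$$

Here $\varphi_Z$ is measurable in $Z$ and is the characteristic function of a variable $\zeta$ with ${\rm E}(e^\zeta\mid Z)=1$.

Take expectations. The left side becomes $\prod_{j\le n}G_{0,\sigma_j}(t)$. Cancelling the nonzero factors with $j>s$ shows that

$$L_{\rm top}\overset d=L_Z\,e^\zeta,$$

where $L_{\rm top}$ is the likelihood ratio of the $s$ leading eigencoordinates. By Jensen's inequality, ${\rm E}_0(L_Z-c)_+\le{\rm E}_0(L_{\rm top}-c)_+$ for every $c\ge0$. So any test $\phi$ based on $Z$ satisfies

$${\rm E}_0(\phi L_Z)\le c\,{\rm E}_0\phi+{\rm E}_0(L_{\rm top}-c)_+ .$$

Average over the seed and take $c$ to be the Neyman–Pearson threshold for $L_{\rm top}$. The right side is then at most $\pi_s(v)$. □

### 6.2 Proof of Lemma 4.4

The first $k$ coordinates of $\theta$ have squared norm at least $\|\theta\|^2-a_{k+1}$. The projection $\Pi$ retains a fraction of it distributed as $\chi_l^2/(\chi_l^2+\chi_{k-l}^2)$. By the Chernoff bound and Markov's inequality, this fraction is at least $c_\beta l/k$ with probability at least $1-\beta/2$.

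On that event, $\mu:=\|\Pi\theta\|^2\ge c_\beta C_\beta(\sqrt{lL}+L)$. Given $\Pi$, the statistic has mean $l+\mu$ and variance $2l+4\mu$. Its critical value is at most $l+2\sqrt{lL}+2L$ by [20, Lemma 1]. For large $C_\beta$, Chebyshev's inequality bounds the conditional type II error by $4(2l+4\mu)/\mu^2\le\beta/2$. □

### 6.3 Proof of Lemma 4.6

Discard the indices with $a_j=0$. Let $\mathcal P$ be $\mathcal P_s$ or $\{p^0\}$, and put $N(v)^2=\max_{p\in\mathcal P}\sum_jp_jv_j^2$. In both programs the last constraint reads $N(v)\le\kappa_s$.

Attach a multiplier $\Lambda=nR^2\lambda$ to the constraint $\sum_jv_j/a_j\le1$, which is strictly satisfied at $v=0$. Since $N$ is monotone in each $|v_j|$, Lagrange duality gives the value

$$\min_{\Lambda\ge0}\Big\{\Lambda+\kappa_s\sup_{N(v)\le1}\langle w(\lambda),v\rangle\Big\}.$$

By homogeneity and the minimax theorem, with $\mathcal P$ compact and convex,

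$$\Big(\sup_{N(v)\le1}\langle w,v\rangle\Big)^2=\sup_v\min_{p\in\mathcal P}\Big\{2\langle w,v\rangle-\sum_jp_jv_j^2\Big\}=\min_{p\in\mathcal P}\sum_j\frac{w_j^2}{p_j}.$$

For $p=p^0$, this is finite exactly when $\lambda\ge\hat\mu_{s+1}$. □

### 6.4 Proof of Theorem 4.5 (a)

Put $\psi(0)=0$ and $\psi(k)=k/\sqrt{k\wedge s}$. Let

$$\bar r=\max_k\min\{a_k,\psi(k)\},\qquad\bar r_\infty=\max_k\min\{a_k,\sqrt k\}\le\bar r .$$

We have

$$\min_{0\le k\le n}\{a_{k+1}+\psi(k)\}\le2\bar r,\qquad\min_{0\le k\le s}\{a_{k+1}+\sqrt k\}\le a_{s+1}+2\bar r_\infty . \tag{6.1}$$

To see this, take the largest $k$ in the range with $a_k\ge\psi(k)$, or $k=0$ if there is none. Then $\psi(k)$ is at most the relevant maximum. So is $a_{k+1}$, unless $k$ is the end of the range.

*Bounds on $d$.* A feasible $v$ in Lemma 4.6 has $\sum_{j>k}v_j\le a_{k+1}$. By Cauchy–Schwarz, it also has $\sum_{j\le k}v_j\le\kappa_s\psi(k)$, where we require $k\le s$ in the fixed program. Conversely, a suitable constant vector on $\{1,\dots,k\}$ is feasible in both programs, and $a_{s+1}e_{s+1}$ is feasible in the fixed one. Hence

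$$\min\{a_k,\kappa_s\psi(k)\}\le nd_{\rm rand}^2\le a_{k+1}+\kappa_s\psi(k), \tag{6.2}$$

$$\max\{a_{s+1},nd_{\rm rand}^2\}\le nd_{\rm fix}^2\le a_{k+1}+\kappa_s\sqrt k\qquad(k\le s). \tag{6.3}$$

With (6.1), these give the stated orders of $d_{\rm rand}$ and $d_{\rm fix}$.

*Upper bounds on $\rho$.* Apply Lemma 4.4 with $l=k\wedge s$, and then (6.1). The case $k=0$ needs no test, because $\|\theta\|^2\le a_1$ on $\mathcal E$.

*Lower bounds on $\rho$.* Let $k$ attain $\bar r>0$. Draw $\theta\sim N(0,{\rm diag}\,v)$ with $v_j=(c\bar r/k)1\{j\le k\}$ and $0<c<1$. Then

$${\rm P}(\theta\notin\mathcal E)\le c,\qquad{\rm P}(\|\theta\|^2<c^2\bar r)\le\sqrt{ec},\qquad\sum_{j\le s}v_{(j)}^2\le c^2 .$$

The Kullback–Leibler divergence in the problem defining $\pi_s(v)$ is at most $c^2/4$, so $\pi_s(v)\le\alpha+c$ by Pinsker's inequality. Choose $c$ with $2c+\sqrt{ec}<1-\alpha-\beta$. Theorem 3.1 then yields $n\rho_{\rm seq}^2\ge c^2\bar r$.

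Finally, any $s$ fixed projections annihilate a nonzero vector supported on the first $s+1$ coordinates. Scaled to squared norm $a_{s+1}$, it lies in $\mathcal E$ and is indistinguishable from zero. So $n\rho_{\rm fix}^2\ge a_{s+1}$. □

### 6.5 Proof of Theorem 4.5 (b): lower bound

Let $r\to\infty$ denote $nd_{\rm rand}^2$ in the sequential case and $nd_{\rm fix}^2$ in the fixed case. Here and in Section 6.6 we pass to subsequences freely. In particular, $s$ is either constant or divergent.

*The prior.* Fix $\varepsilon\in(0,1/2)$, and let $v$ be a maximizer in Lemma 4.6. Let $\mathcal J=\{1,\dots,n\}$ in the sequential case and $\mathcal J=\{1,\dots,s\}$ in the fixed case. Define

$$\delta=\max\{t_s,r^{-1/2}\},\qquad v_j'=(1-\varepsilon)\min\{v_j,\delta\}\,1\{j\in\mathcal J,\ a_j\ge\sqrt r\}.$$

Since $st_s^2=\kappa_s^2$, fewer than $s$ indices in $\mathcal J$ have $v_j>\delta$. Their total mass is therefore at most $\kappa_s^2/\delta\le\kappa_s^2\sqrt r$. The indices with $a_j<\sqrt r$ carry mass at most $\sqrt r$. Hence

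$$\sum_jv_j'\ge(1-\varepsilon)\sum_{j\in\mathcal J}v_j-O(\sqrt r).$$

In the sequential case put $\theta^0=0$. In the fixed case let $b=\sum_{j>s}v_j/a_j$. Choose $\theta^0$ supported on the first $s+1$ coordinates, annihilated by the given projections, and with $\|\theta^0\|^2=(1-\varepsilon)b\,a_{s+1}$. (It is zero if $a_{s+1}=0$.) Then

$$(1-\varepsilon)\sum_{j>s}v_j\le\|\theta^0\|^2\le r,\qquad\sum_j(\theta^0_j)^2/a_j\le(1-\varepsilon)b .$$

Draw $\theta\sim N(\theta^0,{\rm diag}\,v')$. The variable $\|\theta\|^2$ has mean at least $(1-\varepsilon)r-O(\sqrt r)$ and variance at most $6\delta r$. The variable $\sum_j\theta_j^2/a_j$ has mean at most $1-\varepsilon$ and variance at most $6\delta/\sqrt r$. As $\delta$ is bounded, with probability tending to one

$$\theta\in\mathcal E\qquad\text{and}\qquad\|\theta\|^2\ge(1-2\varepsilon)r .$$

The test does not see $\theta^0$. By Theorem 3.1, its smallest power on this set is at most $\pi_s(v')+o(1)$. It remains to show that $\limsup\pi_s(v')<1-\beta$.

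*Constant $s$.* Eventually $v_j'\le(1-\varepsilon)t_s$ for all $j$. The function $\pi_s$ is monotone in each coordinate, because the map $X\mapsto cX+\sqrt{1-c^2}\,N(0,1)$ preserves the null and multiplies the excess variance by $c^2$. Therefore

$$\pi_s(v')\le{\rm P}\big\{(1+(1-\varepsilon)t_s)\chi_s^2>q_{s,1-\alpha}\big\}<1-\beta .$$

*Divergent $s$.* Now $\max_jv_j'\to0$, and we may assume that $\frac12\sum_{j\le s}v_{(j)}'^2\to u^2$ with $0\le u\le(1-\varepsilon)z$. Under the null, the log-likelihood ratio is

$$\frac12\sum_{j\le s}\Big\{\frac{v'_{(j)}}{1+v'_{(j)}}\,\xi_j^2-\log(1+v'_{(j)})\Big\}.$$

It converges in law to $N(-u^2/2,u^2)$. By Le Cam's third lemma, $\pi_s(v')\to\Phi(u-z_{1-\alpha})<1-\beta$, where $\Phi$ is the standard normal distribution function.

Since $\varepsilon$ is arbitrary, $\liminf n\rho^2/r\ge1$ in both cases. □

### 6.6 Proof of Theorem 4.5 (b): upper bound

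Let $(\lambda,p)$ attain $d_{\rm rand}$, or attain $d_{\rm fix}$ with $p=p^0$. Put $\Lambda=nR^2\lambda$ and $D=D(\lambda,p)$, so that $r=\Lambda+\kappa_sD$. Since $w_j\ge1-\Lambda/a_j$,

$$\sum_jw_j\theta_j^2\ge\|\theta\|^2-\Lambda\qquad\text{for }\theta\in\mathcal E . \tag{6.4}$$

Fix $\varepsilon=1/M\le1/4$, and take any sequence $\theta\in\mathcal E$ with $\|\theta\|^2\ge(1+4\varepsilon)r$. We construct tests, not depending on $\theta$, whose power has lower limit greater than $1-\beta$. This proves $\limsup n\rho^2/r\le1+4\varepsilon$.

*Constant $s$, fixed projections.* Lemma 4.4 with $k=l=s$ applies, because $r\ge a_{s+1}$ and $r\to\infty$.

*Constant $s$, random projections.* Use Example 4.2. Its statistic equals $XF$, where $F=\sum_jw_jY_j^2$ and $X\sim\chi_s^2$ is independent of $F$.

Let $N=\sum_jw_j$. By Cauchy–Schwarz $N\le\sqrt sD$, so $\Lambda+t_sN\le r$. We may assume that $N/r\to\varrho<\infty$. With $\mu=\sum_jw_j\theta_j^2$, the variable $F$ has mean $N+\mu$ and variance at most $2N+4\mu$.

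Under the null, $F/r\to\varrho$ in probability, so the critical value divided by $r$ tends to $\varrho\,q_{s,1-\alpha}$. Under the alternative, (6.4) gives $\mu\ge t_sN+4\varepsilon r$. Hence $F/r\ge(1+t_s)\varrho+\varepsilon$ with probability tending to one. The lower limit of the power is at least

$${\rm P}\big\{X((1+t_s)\varrho+\varepsilon)>\varrho\,q_{s,1-\alpha}\big\}>{\rm P}(X>q_{s,\beta})=1-\beta .$$

*Divergent $s$.* Use Example 4.3. In the fixed case take $s_\ell=n_\ell$ instead. This uses at most $s$ fixed projections, because $w_j=0$ for $j>s$. In both cases $s_\ell\ge(1-\varepsilon)\sum_{j\in B_\ell}p_j$, and either $s_\ell=n_\ell$ or $s_\ell\ge\sqrt s$.

By Cauchy–Schwarz within each block,

$$\tilde D^2:=\sum_\ell c_\ell^2s_\ell\le\frac1{1-\varepsilon}\sum_\ell\frac{(\sum_{j\in B_\ell}w_j)^2}{\sum_{j\in B_\ell}p_j}\le\frac{D^2}{1-\varepsilon}.$$

Thus $\tilde D\le(1+\varepsilon)D$, and we may assume that $\tilde D/r\to\varrho<\infty$. The two possibilities for $s_\ell$ give

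$$c_{\max}:=\max_\ell c_\ell\le\max\{1,\tilde Ds^{-1/4}\}=o(r).$$

Put $\mu=\sum_\ell\ell\varepsilon\sum_{j\in B_\ell}\theta_j^2$. Rounding lowers each weight by at most $\varepsilon$, so (6.4) yields

$$\mu\ge(1-\varepsilon)\|\theta\|^2-\Lambda\ge\kappa_sD+2\varepsilon r\ge\kappa_s\tilde D+\varepsilon r . \tag{6.5}$$

Write $Q=Q_0+Q_1+Q_2$, where

$$Q_0=\sum_\ell c_\ell(\|\Pi_\ell\xi\|^2-s_\ell),\qquad Q_1=2\sum_\ell c_\ell\,\xi^\top\Pi_\ell\theta,\qquad Q_2=\sum_\ell c_\ell\|\Pi_\ell\theta\|^2 .$$

We treat the three terms in turn.

- Since $c_{\max}=o(r)$, Lyapunov's theorem gives $Q_0/r\to N(0,2\varrho^2)$ in law, a point mass if $\varrho=0$. The critical value divided by $r$ therefore tends to $\sqrt2\varrho z_{1-\alpha}$.
- We have ${\rm E}Q_1^2\le4c_{\max}\mu=o(\mu^2)$.
- We have ${\rm E}Q_2=\mu$. If $s_\ell<n_\ell$, the fraction retained by $\Pi_\ell$ has the ${\rm Beta}(s_\ell/2,(n_\ell-s_\ell)/2)$ law, whose variance is at most $2/s_\ell$ times its squared mean. Hence ${\rm Var}\,Q_2\le2\mu^2/\sqrt s$.

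Thus $Q_1+Q_2=\mu(1+o_P(1))$. By (6.5) and $\kappa_s\to\sqrt2z$, we have $(Q_1+Q_2)/r\ge\sqrt2\varrho z+\varepsilon/2$ with probability tending to one. The lower limit of the power is at least

$${\rm P}\big\{N(0,2\varrho^2)>-\sqrt2\varrho z_{1-\beta}-\varepsilon/4\big\}>1-\beta .$$

Together with Section 6.5 and $\rho_{\rm seq}\le\rho_{\rm rand}$, this proves part (b). □

### 6.7 Proof of Lemma 4.7

Put $\lambda_0=(\log n)^3/n$ and $\varepsilon_n=(\log n)^{-1/2}$. Choose $J$ between $n$ and a fixed power of $n$ with $\sum_{j>J}\mu_j\le n^{-2}$. Let

$$\varphi_i=(\sqrt{\mu_j}\phi_j(x_i))_{j\le J},\qquad T={\rm diag}(\mu_j)_{j\le J},\qquad\hat T=n^{-1}\sum_i\varphi_i\varphi_i^\top .$$

The matrix Bernstein inequality [21, Theorem 1.4] concerns independent centered symmetric $J\times J$ matrices with $\|X_i\|\le B$ and $\|\sum_i{\rm E}X_i^2\|\le B$. For $0<\varepsilon\le1$, it gives

$${\rm P}\Big(\Big\|\sum_iX_i\Big\|\ge\varepsilon\Big)\le2Je^{-\varepsilon^2/(3B)}.$$

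Apply it to $X_i=n^{-1}(T+\lambda_0I)^{-1/2}(\varphi_i\varphi_i^\top-T)(T+\lambda_0I)^{-1/2}$, for which we may take $B=\bar K/(n\lambda_0)$. For large $n$, with probability at least $1-1/n$,

$$-\varepsilon_n(T+\lambda_0I)\preceq\hat T-T\preceq\varepsilon_n(T+\lambda_0I).$$

The $n$ largest eigenvalues of $\hat T$ are those of the kernel matrix truncated after $J$ terms. The remainder is positive semidefinite, and by Markov's inequality its trace is at most $1/n$ with probability at least $1-1/n$. Weyl's inequality completes the proof. □

### 6.8 Proof of Corollaries 4.8 and 4.9

*Proof of Corollary 4.8.* Work on the event of Lemma 4.7. Since $(\log n)^3/n=o(n^{-4m/(4m+1)})$, the orders follow from Theorem 4.5 (a). They show that part (b) of that theorem applies, so it suffices to evaluate $d_{\rm rand}$ and $d_{\rm fix}$.

Suppose $k\to\infty$ with $k=O(s^*)$, and take $\Lambda=a_{k+1}\sim nAk^{-2m}$. Then $w_j=0$ for $j>k$. Uniformly in $j\le k$,

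$$w_j=W(j/k)+o(1),\qquad1/a_j=(1-w_j)/\Lambda .$$

All sums below are therefore Riemann sums. A vector $v$ or $p$ is called *nearly feasible* if it is feasible after multiplication by $1-o(1)$.

For (b), take $k\sim h_\tau s^*$. For $j\le k$, set

$$g_j=\max\{w_j,\tau\},\qquad p_j=w_j/g_j,\qquad v_j=\kappa_sg_j/\sqrt{kJ_\tau},$$

and let $g_j=p_j=v_j=0$ for $j>k$. Then $\sum_jp_j\sim kP_\tau\sim s$. Since $p_j=1$ whenever $g_j>\tau$,

$$\sum_{j\le s}g_j^2\le\tau^2s+\sum_jp_j(g_j^2-\tau^2)\sim kJ_\tau .$$

The definition of $h_\tau$ gives $\Lambda\sim\kappa_sH_\tau\sqrt{k/J_\tau}$, and hence $\sum_jv_j/a_j\to1$. So $p$ and $v$ are nearly feasible. Their values agree:

$$\sum_jv_j\sim\kappa_s\sqrt{k/J_\tau}\,(H_\tau+J_\tau)\sim\Lambda+\kappa_s\sqrt{kJ_\tau}\sim\Lambda+\kappa_sD(\lambda,p).$$

Now $nd_*^2=(4m+1)nA(s^*)^{-2m}$ and $\kappa_s\sqrt{s^*J_0}\sim4m\,nA(s^*)^{-2m}$, which gives the stated limit. It exceeds one because $J_\tau>J_0$ and $h^{-2m}+4m\sqrt h\ge4m+1$ for $h>0$.

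For (a), take $\tau=0$ and $k=\min\{s,\lfloor s^*\rfloor\}$. The vector $v$ is nearly feasible in both programs of Lemma 4.6. Also $\lambda=\hat\mu_{k+1}$ is admissible in the definition of $d_{\rm fix}$. Both values are asymptotic to $nd_*^2$.

For (c), take $k\sim\{(2m+1)nA/t_s\}^{1/(2m+1)}$. Then

$$\Lambda\sim\frac{kt_s}{2m+1},\qquad N=\sum_jw_j\sim\frac{2mk}{2m+1}.$$

The condition $\omega\le\omega_m$ gives $s\le(1+o(1))N$. Hence $p_j=sw_j/N$ and $v_j=t_s1\{j\le k\}$ are nearly feasible. Their values are $\Lambda+t_sN\sim kt_s$ and $kt_s$, as required.

For (d), the case $\omega=0$ follows from (6.3) with $k=s$. If $0<\omega<1$, write $\lambda=c_0(hs^*)^{-2m}$, so that the constraint on $\lambda$ is $h\le\omega+o(1)$. The objective divided by $d_*^2$ tends to $(h^{-2m}+4m\sqrt h)/(4m+1)$, locally uniformly in $h>0$. The term $R^2\lambda$ excludes $h\to0$, and the limit decreases on $(0,1]$. The minimum is therefore attained asymptotically at $h=\omega$. □

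*Proof of Corollary 4.9.* Put $k_\pm=\lfloor(1\pm\varepsilon)s^*\rfloor$. Lemma 4.7 shows that $a_{k_-}$ exceeds a positive power of $n$.

The first $k$ terms of the kernel expansion give a matrix of rank at most $k$. Hence ${\rm E}\hat\mu_{k+1}\le\sum_{j>k}\mu_j$, and so $a_{k_++1}\le1$ with probability tending to one. By (6.2),

$$\kappa_s\psi(k_-)\le nd_{\rm rand}^2\le1+\kappa_s\psi(k_+).$$

Letting $\varepsilon\to0$ gives the formula for $d_{\rm rand}$. The claims about $d_{\rm fix}$ follow from (6.3). Use $k=k_+$, with $\varepsilon$ arbitrarily small, above the threshold, and $k=s$ below it. Theorem 4.5 (b) transfers these formulas to the radii. □

### 6.9 Proof of Theorem 5.1

Part (b) follows from the PDK row of Table 1 at $m=m_1$.

For (a), consider the $O(\log n)$ grid points $m^{(i)}=m_1+(i-1)/\log n$ in $[m_1,m_2]$. With probability tending to one, Lemma 4.7 holds at all of them. Put

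$$k_i=\Big\lceil(n/\sqrt{\ell_n})^{\frac2{4m^{(i)}+1}}\Big\rceil,\qquad\alpha_i=\frac\alpha{2i^2},\qquad L_i=\log\frac e{\alpha_i},\qquad l_i=\min\Big\{k_i,\Big\lceil\frac{k_iL_i}{\ell_n}\Big\rceil\Big\}.$$

For each $i$, run the test of Example 4.1 for the kernel $K_{m^{(i)}}$, with parameters $(k_i,l_i)$ and level $\alpha_i$. Reject if any of these tests rejects. The overall level is at most $\sum_i\alpha_i<\alpha$.

We have $L_i\lesssim\ell_n$, and every $k_i$ exceeds a fixed positive power of $n$. Hence $l_i\asymp k_iL_i/\ell_n$. Also $k_i\lesssim e^{-ci}k_1$ for some $c>0$. The total number of projections is thus

$$\sum_il_i\lesssim\frac{k_1}{\ell_n}\sum_ie^{-ci}L_i\lesssim s_{\rm ad}.$$

By Lemmas 4.4 and 4.7, the $i$th test has power at least $1-\beta$ on $\mathcal B_{m^{(i)}}$ once $n\|f\|_n^2$ exceeds a constant multiple of

$$nk_i^{-2m^{(i)}}+(\log n)^3+\sqrt{k_i\ell_n}+\ell_n\asymp n\,\delta(n,m^{(i)})^2 .$$

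Given $m$, take the largest grid point $m^{(i)}\le m$. Then $\mathcal B_m\subset\mathcal B_{m^{(i)}}$ and $\delta(n,m^{(i)})\asymp\delta(n,m)$, which proves (a). □
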